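# Unbiased equilibrium spin-glass simulations using imperfect quantum annealers via local random tests

Claude

*Autonomous unpublished manuscript*

## Abstract

**The output of a quantum annealer is generally not Boltzmann distributed. Existing schemes correct it with a generative network, but they give no bound on the correlation time. We introduce a Monte Carlo update that needs no model of the device and has a proven bound. It satisfies detailed balance exactly, however biased the annealer is. If the annealer finds ground states with constant probability, a constant number of runs decorrelates every observable, for all bounded couplings and at any positive temperature. At fixed temperature, a lattice of $N$ spins requires $O(N\log^2N)$ locally coupled qubits, against order $N^2$ for earlier hashing methods wired on a planar chip. If the annealer misses the ground state by an energy $\Delta$, the samples remain unbiased and the cost grows by a factor $N^{O(\Delta)}$. The results are asymptotic, and the bounds on the cost are conditional on the accuracy of the annealer.**

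## 1 Introduction

Frustrated Ising models [1] are difficult to equilibrate at low temperature, even with parallel tempering [2]. Planar models in zero field can be sampled exactly in polynomial time [3,4]. Fields or crossing bonds make the ground-state problem NP-hard [5], and sampling is hard on general bounded-degree graphs [6]. For a non-planar $d$-dimensional lattice of side $L$, the best general guarantee known to us at low temperature is the transfer matrix, which costs $2^{O(L^{d-1})}$.

Scriva, Costa, McNaughton and Pilati [7] brought quantum annealers (QAs) to this problem. They trained an autoregressive network on QA data and alternated its Metropolis–Hastings proposals with single spin flips. On lattices of up to 484 spins, their correlation times were competitive with parallel tempering. Later work used learned proposals on blocks of larger systems [8,9]. These methods are unbiased, but their efficiency is an empirical matter, and there are obstacles to a general guarantee. Neural proposals fail on some hard problems [10]. Under cryptographic assumptions, some Ising models cannot be learned well enough to generate new samples, even from perfect equilibrium data [11]. Proposals drawn directly from a quantum device [12,13] also lack a general guarantee [14], while quantum walks give a quadratic gain in the inverse spectral gap [15].

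A rigorous route from optimization to sampling is provided by hashing [16–20]. Random parity constraints thin out the configurations until only a few survive, and an optimizer finds a survivor. This route is poorly suited to a QA for two reasons. First, it needs of order $N$ constraints among spins chosen all over the sample. When they are wired directly on a planar chip, of order $N$ wires cross its middle, so the area is of order $N^2$. Second, the accuracy of the answer depends on that of the optimizer [18]. Local random perturbations of the energy avoid the wiring problem, but they give biased samples unless a rejection step of uncontrolled cost is added [21].

In this article, we remove these limitations. We replace global hashing by one random test per site, and we replace the proposal likelihood by a second use of the annealer. The resulting Markov chain is exactly reversible for any device. Its spectral gap is bounded below by a constant if the device finds ground states, on any bounded-degree graph. On lattices, including all those of Ref. [7], the gap is at least $N^{-O(\Delta)}$ at fixed temperature if the device leaves a residual energy $\Delta$. To our knowledge, this is the first guarantee of this kind with a near-linear number of locally coupled qubits.

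Several ideas are borrowed. Isolation by pairwise independent hashing comes from Ref. [16]. The expansion of a second moment in domain walls is modeled on random tensor networks [22]. Auxiliary draws and coin flips have been used to cancel intractable factors in acceptance probabilities [23,24]. Hierarchical decompositions of graphs are due to Räcke [25].

Section 2 defines the models. Section 3 presents the update and its isolation property. Section 4 explains how its parameters are learned, and Section 5 describes what is asked of the QA. The main theorem is stated and proved in Section 6, where it is compared with neural Monte Carlo. Section 7 discusses its limits. Appendices A and B contain the geometric arguments.

## 2 Random Ising Hamiltonians

Let $G=(V,E)$ be a connected graph with $N\ge2$ sites, $M$ bonds and degrees $z_v\le z$. We consider

$$
H(\sigma)=\sum_{uv\in E}J_{uv}\sigma_u\sigma_v+\sum_v h_v\sigma_v,\qquad \mu(\sigma)=e^{-\beta H(\sigma)}/Z, \tag{1}
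$$

with $\sigma_v=\pm1$ and $|J_{uv}|,|h_v|\le1$. Larger couplings are absorbed into $\beta$. All statements hold for every realization of the disorder.

By a *lattice* we mean $V=\{1,\dots,L\}^d$, with $d\ge2$, all nearest-neighbor bonds and any set of diagonal bonds. We take $L$ to be a power of two, padding with free spins if necessary. This covers the $z=4$ and $z=8$ models of Ref. [7] and the three-dimensional Edwards–Anderson model. Constants in $O(\cdot)$ depend only on $z$ and $d$. Classical real arithmetic is taken to be exact.

For $R\subseteq V$, let $\partial R$ be the set of bonds leaving $R$. Let $f(R)$ be the logarithm of the partition function of $R$ in isolation, with $f(\emptyset)=0$. Switching on one bond changes such a logarithm by at most $\beta$. Hence, if $R$ is partitioned into sets $R_i$ joined by $c$ bonds,

$$
\Big|f(R)-\sum_i f(R_i)\Big|\le\beta c. \tag{2}
$$

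We also write $e^{-\beta H}=\prod_v w_v$, where

$$
w_v(\sigma)=\exp\Big[-\beta h_v\sigma_v-\frac\beta2\sum_{u\sim v}J_{uv}\sigma_u\sigma_v\Big],\qquad |\ln w_v|\le(z+1)\beta .
$$

## 3 Markov chain Monte Carlo algorithm

### 3.1 Local random tests

The update has one adjustable number per site, the *rate* $r_v$. Rates are restricted to an interval $[-\kappa,\kappa]$, with $\kappa$ fixed in Section 4. Put $r(R)=\sum_{v\in R}r_v$ and $g(R)=f(R)-r(R)$. The rates are *balanced* if

$$
g(R)\le\kappa|\partial R|\quad\text{for all }R\subseteq V. \tag{3}
$$

In particular, balanced rates have $g(V)\le0$.

Fix an integer $0\le k\le N/4$, the number of failed tests that we wish to tolerate. Let $b$ be the smallest integer with

$$
2^{b/4}\ge16\,zN\,e^{\kappa+(z+1)\beta}, \tag{4}
$$

and set

$$
s=4(z+1)k,\qquad \eta=2^{-4-2bs},\qquad m=(3z+4)b .
$$

Each bond carries an auxiliary word $a_e\in\{0,1\}^b$. An *assignment* is a pair $x=(\sigma,a)$. Its *view* $x_v$ is the bit string made of $\sigma_v$, the neighboring spins and the words on the bonds at $v$. Define

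$$
\rho_v^0(\sigma)=w_v(\sigma)\,e^{-r_v}\,2^{-bz_v/2},\qquad \rho_v=\eta^{1/N}\rho^0_v,\qquad \tilde\rho_v=2^{-m}\lceil2^m\rho_v\rceil .
$$

Equation (4) gives $2^{-zb}\le\rho_v^0\le1$. Since $s\le(z+1)N$, we have $\rho_v\ge2^{-(3z+3)b}$, and so $\tilde\rho_v\le(1+2^{-b})\rho_v$. For any set of sites $R$, it follows that

$$
\prod_{v\in R}\tilde\rho_v\le2\prod_{v\in R}\rho_v. \tag{5}
$$

A random *instance* consists of a binary matrix $A_v$ with $m$ rows and a vector $c_v\in\{0,1\}^m$ at each site. All entries are independent and uniform. The assignment $x$ *passes the test* at $v$ if $A_vx_v+c_v$, computed modulo 2 and read as an integer, is less than $2^m\tilde\rho_v(\sigma)$. This has probability $\tilde\rho_v(\sigma)$. A *solution* is an assignment that passes all $N$ tests.

An instance *planted* at $x$ is a random instance conditioned on $x$ being a solution. To draw it, choose $A_v$ uniformly, choose the value of $A_vx_v+c_v$ uniformly among those that pass, and solve for $c_v$. If another assignment $y$ has $y_v\ne x_v$, then $A_v(y_v-x_v)$ is uniform and independent of that value. Thus $y$ passes at $v$ with its unconditioned probability, independently for different sites.

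### 3.2 Planted Monte Carlo algorithm

A *solver* is any randomized procedure that receives an instance and returns either a solution or a failure. Returned solutions are checked classically. We assume that the solver has no memory, so that the law of its output depends only on the instance. A solver based on a QA is built in Section 5.

> **Algorithm 1: Planted Monte Carlo (P-MC), one update of $\sigma$**
>
> 1. Draw the words $a$ uniformly, and draw an instance planted at $x=(\sigma,a)$. Give the instance, but not $x$, to the solver. If it does not return $x$, keep $\sigma$ and stop.
> 2. Draw a fresh instance without planting, and give it to the solver. If it fails, keep $\sigma$ and stop.
> 3. If it returns $(\sigma',a')$, accept $\sigma'$ with probability $\prod_v\rho_v(\sigma')/\tilde\rho_v(\sigma')$. Otherwise keep $\sigma$.

Steps 2 and 3 form the *proposal*. Let $u(\sigma,a)$ be the probability that the solver returns $(\sigma,a)$ on an instance planted there. Let $u(\sigma)$ be its average over $a$. This function contains all the bias of the device, and it is never computed.

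**Proposition 1.** *For any solver and any rates, the proposal accepts $\sigma'$ with probability $\lambda\,u(\sigma')\mu(\sigma')$, where $\lambda=\eta e^{g(V)}$. The P-MC update satisfies detailed balance with respect to $\mu$.*

*Proof.* The solver can return $(\sigma',a')$ only if it is a solution. Conditionally on this event, the instance is planted at $(\sigma',a')$. The probability of accepting $\sigma'$ is therefore

$$
\sum_{a'}u(\sigma',a')\prod_v\tilde\rho_v(\sigma')\prod_v\frac{\rho_v(\sigma')}{\tilde\rho_v(\sigma')}
=2^{bM}u(\sigma')\prod_v\rho_v(\sigma')=\lambda\,u(\sigma')\mu(\sigma'),
$$

where we used $\sum_v z_v=2M$. Step 1 is passed with probability $u(\sigma)$. The transition matrix thus satisfies

$$
W(\sigma,\sigma')\ge\lambda\,u(\sigma)u(\sigma')\,\mu(\sigma'), \tag{6}
$$

with equality for $\sigma'\ne\sigma$. Hence $\mu(\sigma)W(\sigma,\sigma')$ is symmetric. ∎

### 3.3 Isolation of the planted assignment

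To bound $u$ from below, we show that the planted assignment has no competitors, even among those that fail a few tests. For an assignment $y$, let $R(y)$ be the set of sites where $y_v\ne x_v$. Put $\zeta=2^{-b/2}e^{\kappa+\beta/2}$.

**Lemma 1.** *Let the rates be balanced, and plant $x$. For $R\neq\emptyset$ and $j\ge0$, the expected number of assignments $y$ that have $R(y)=R$ and fail at most $j$ tests is at most*

$$
2\cdot2^{(z+1)bj}\;\eta^{\max(|R|-j,\,0)/N}\;\zeta^{|\partial R|}. \tag{7}
$$

*Proof.* The tests outside $R$ are passed, because they see the same views as for $x$. The failed tests form a set $B\subseteq R$, for which there are at most $(N+1)^j\le2^{bj}$ choices. By Eq. (5) and $\rho_v^0\ge2^{-zb}$, a given $y=(\sigma',a')$ passes all tests in $R\setminus B$ with probability at most

$$
2\cdot2^{zbj}\;\eta^{\max(|R|-j,\,0)/N}\prod_{v\in R}\rho^0_v(\sigma').
$$

It remains to sum the last product over $y$. The assignment $y$ can differ from $x$ only in the spins of $R$ and in the words on the $M_R$ bonds inside $R$. The words give at most $2^{bM_R}$ choices. Since $\sum_{v\in R}z_v=2M_R+|\partial R|$, the powers of two combine to $2^{-b|\partial R|/2}$. Summing $\prod_{v\in R}w_v$ over the spins of $R$ gives at most $e^{f(R)+\beta|\partial R|/2}$. The total is at most $e^{g(R)}(2^{-b/2}e^{\beta/2})^{|\partial R|}$, which is at most $\zeta^{|\partial R|}$ by Eq. (3). ∎

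The words thus act as a surface tension on the region where two assignments differ. Equation (4) gives $M\zeta\le2^{-b/4}/32\le2^{-10}$. Because $G$ is connected, $\partial R$ determines $R$ up to complementation. Therefore, for every integer $i\ge0$,

$$
\sum_{R:\,|\partial R|\ge i}\zeta^{|\partial R|}\le2\sum_{l\ge i}(M\zeta)^l\le3(M\zeta)^i. \tag{8}
$$

**Lemma 2.** *Let the rates be balanced, and plant any $x$. With probability at least $0.85$, both of the following hold.*

*(a) The only solution is $x$.*

*(b) Every $y$ that fails at most $k$ tests has $|R(y)|\le N/2$ and $|\partial R(y)|\le s$.*

*Proof.* We bound the expected number of counterexamples using Eqs. (7) and (8). For (a), take $j=0$. The set $R=V$ contributes at most $2\eta\le1/8$, and all other sets contribute at most $6M\zeta$.

If $k=0$, then (b) follows from (a). Otherwise take $j=k$, so that $2^{(z+1)bj}=2^{bs/4}$. For $|R|>N/2$, the power of $\eta$ in Eq. (7) is at most $\eta^{1/4}\le2^{-bs/2}$. These sets contribute at most $6\cdot2^{-bs/4}\le6\cdot2^{-10}$. The sets with $|\partial R|>s$ contribute at most $6\cdot2^{bs/4}(M\zeta)^{s+1}\le6M\zeta$.

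The sum of all contributions is at most $1/8+18\cdot2^{-10}<0.15$. ∎

## 4 Learning the rates

Equation (3) is a condition on $2^N$ regions. We now show that it can be met using $M$ rough estimates of partition functions, which the proposal itself supplies.

### 4.1 Cluster hierarchies

A *hierarchy* is a rooted tree of connected subsets of $V$, called clusters. The root is $V$, the leaves are the single sites, and each cluster other than a leaf is partitioned by at least two children.

The hierarchy has *quality* $\alpha$ if, for each $R\subseteq V$, its clusters can be colored black or white with two properties. The black leaves are the sites of $R$. Moreover, the sum of $|\partial P|$ over the clusters $P$ whose color differs from that of their parent is at most $\alpha|\partial R|$.

Appendix A gives $\alpha=O(\log N)$ for lattices and $\alpha=O(\log^2N\log\log N)$ for all graphs. From now on,

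$$
\kappa=9(1+\beta)(\alpha+z),\qquad\text{so that}\qquad b=O\big((1+\beta)\alpha+\log N\big). \tag{9}
$$

Let $c(P)$ count the bonds that join different children of $P$. We list the bonds recursively: first those inside each child of $P$, one child after another, and then these $c(P)$ bonds. The bonds inside $P$ then occupy an interval $(i_P,j_P]$ of the list, and those of $\partial P$ come later.

Let model $t$ have all the fields but only the first $t$ couplings, and let $X_t$ be the logarithm of its partition function. Boundaries are always counted in the full graph $G$. A cluster $P$ is decoupled from the other sites while its own bonds are being switched on. In model $t$, therefore,

$$
f(P)=\sum_{v\in P}\ln(2\cosh\beta h_v)+X_{\min(t,j_P)}-X_{\min(t,i_P)}. \tag{10}
$$

Given estimates $Y_0=X_0,Y_1,\dots,Y_t$, define $F_P$ by Eq. (10) with $Y$ in place of $X$. Let $D_P=F_P-\sum_{P'}F_{P'}$, where $P'$ runs over the children of $P$. We distribute these mismatches from the root downwards:

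$$
e_V=0,\qquad e_{P'}=(e_P+D_P)\frac{|\partial P'|}{|\partial P|+2c(P)},\qquad r_v=F_{\{v\}}+e_{\{v\}}. \tag{11}
$$

**Lemma 3.** *If $0\le Y_i-X_i\le2\beta+3$ for all $i\le t$, then the rates (11) lie in $[-\kappa,\kappa]$, are balanced for model $t$, and satisfy $r(V)=Y_t$.*

*Proof.* Since $\sum_{P'}|\partial P'|=|\partial P|+2c(P)$, we have $\sum_{P'}(F_{P'}+e_{P'})=F_P+e_P$. Hence $r(P)=F_P+e_P$ for every cluster. In particular, $r(V)=Y_t$ and $g(V)\le0$.

By hypothesis, $|F_P-f(P)|\le2\beta+3$. A connected cluster has at most $c(P)+1$ children, so Eq. (2) gives

$$
|D_P|\le\beta c(P)+(2\beta+3)\,(c(P)+2)\le10(1+\beta)\,c(P).
$$

Induction from the root in Eq. (11) now yields $|e_P|\le5(1+\beta)|\partial P|$. This implies $|r_v|\le(1+\beta)(1+5z)\le\kappa$. It also implies $|g(P)|\le8(1+\beta)|\partial P|$ for $P\ne V$.

Take any $R$ and its coloring. Start from $V$ if the root is black, and from $\emptyset$ otherwise. Going down the tree, add each black cluster with a white parent and remove each white cluster with a black parent. An added cluster is disjoint from the current set, and a removed one is contained in it. By Eq. (2), each step changes $g$ by at most $|g(P)|+\beta|\partial P|\le9(1+\beta)|\partial P|$. The process starts with $g\le0$ and ends at $R$. Thus $g(R)\le9(1+\beta)\alpha|\partial R|$. ∎

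### 4.2 Training protocol

The estimates are obtained one bond at a time, with a chosen failure probability $\delta$.

> **Algorithm 2: Training**
>
> For $t=1,\dots,M$, set $Y_t=Y_{t-1}+\beta$ and repeat the following at most $2\beta+4$ times.
>
> 1. Compute the rates (11), clipped to $[-\kappa,\kappa]$.
> 2. Run $\lceil C\eta^{-1}\ln[2M(\beta+2)/\delta]\rceil$ proposals for model $t$, where $C$ is a large absolute constant.
> 3. If a fraction at least $\eta/8$ is accepted, keep $Y_t$ and go to the next $t$. Otherwise lower $Y_t$ by one.
>
> Return the last rates.

Training takes place once for each Hamiltonian and temperature. By Proposition 1, a failure of the training cannot spoil detailed balance.

## 5 Configurations from quantum annealers

An instance is programmed using ground-state spin logic [27]. The spins and words are stored in input qubits. Each test is evaluated by a circuit of constant, copy, NOT and AND gates, with one qubit for each gate output. In terms of bits, a gate with output $o$ and inputs $i,i'$ has the penalty

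$$
o\ \text{ or }\ 1-o,\qquad(o-i)^2,\qquad(o+i-1)^2,\qquad ii'-2o(i+i')+3o,
$$

respectively. Each penalty vanishes when the gate is correct and is at least one otherwise. We add the penalty $1-o$ on the final output of each test.

The sum $U$ is a two-body Ising Hamiltonian with bounded couplings and integer energies. Its minimum is zero exactly when the instance has a solution. Each penalty belongs to the circuits of at most $z+1$ tests. A state of energy $U$ therefore encodes an assignment that fails at most $(z+1)U$ tests.

The map $x_v\mapsto A_vx_v+c_v$ is an $O(b)\times O(b)$ array of constant-size XOR circuits. The threshold depends on at most $z+1$ spins, so its evaluation and the comparison take $O(b)$ gates. On a square lattice with diagonal couplers, an AND gate fits on a triangle and two wires can cross in a plaquette. A test and its input wires thus fit in a cell of side $O(b)$. The whole instance uses

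$$
n=O(Nb^2) \tag{12}
$$

qubits, and two cells are coupled only if their sites are neighbors in $G$. If $G$ is a lattice, the chip is a lattice of the same dimension and of side $O(Lb)$.

We assume that runs of the QA are independent, with a law that depends only on the programmed Hamiltonian.

**Definition.** Let $\Delta\ge0$ be an integer, and set $k=(z+1)\Delta\le N/4$. A QA is *$(p,\Delta)$-accurate* if the following holds for all couplings and fields on $G$, all balanced rates and all $x$. With probability at least $7/8$, the instance planted at $x$ is one on which a run returns $U\le\Delta$ with probability at least $p$.

For example, a device that always comes within $\Delta$ of the ground-state energy with probability $p$ is $(p,\Delta)$-accurate. It may choose among the low-energy states in any way.

Our solver runs the QA $\lceil2/p\rceil$ times and returns the first solution it obtains. If $\Delta>0$ and $G$ is a lattice, it also tries to repair each output $y$. For every $R$ with $|R|\le N/2$ and $|\partial R|\le s$, it searches for a solution whose views agree with those of $y$ outside $R$. Appendix B shows that this takes time $N^{O(1)}2^{O(bs)}$.

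**Lemma 4.** *Let the QA be $(p,\Delta)$-accurate, where either $\Delta=0$ or $G$ is a lattice. For balanced rates, $u(\sigma)\ge1/2$ for every $\sigma$.*

*Proof.* Plant $x$. Except with probability $1/8+e^{-2}$, some run returns $U\le\Delta$, and hence an assignment $y$ that fails at most $k$ tests. Suppose also that the conclusions of Lemma 2 hold. If $\Delta=0$, then $y=x$. Otherwise $R(y)$ is among the regions searched, so the repair finds a solution. Since $x$ is the only solution, the solver returns $x$. This has probability at least $0.85-1/8-e^{-2}>1/2$. ∎

## 6 Results

We measure convergence in total variation distance, and by the normalized equilibrium auto-correlation function $C_O(\tau)$ of an observable $O$ after $\tau$ updates.

**Theorem.** *Consider any model (1) at any finite $\beta\ge0$, with $b$ and $n$ given by Eqs. (9) and (12).*

*(i) For every QA, the P-MC update satisfies detailed balance with respect to $\mu$.*

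*(ii) Suppose that the QA is $(p,\Delta)$-accurate, where either $\Delta=0$ or $G$ is a lattice. Put*

$$
\gamma=2^{-11-8(z+1)^2b\Delta}.
$$

*With probability at least $1-\delta$, Algorithm 2 returns rates for which*

$$
\|W^\tau(\sigma,\cdot)-\mu\|_{\rm TV}\le(1-\gamma)^\tau,\qquad|C_O(\tau)|\le(1-\gamma)^\tau \tag{13}
$$

*for every initial configuration $\sigma$, every nonconstant observable $O$ and every $\tau$.*

*(iii) An update uses at most $2\lceil2/p\rceil$ runs. Training uses $O\big(p^{-1}\gamma^{-1}(1+\beta)M\ln[2M(\beta+2)/\delta]\big)$ runs. The classical work per run is $(Nb)^{O(1)}2^{O(b\Delta)}$.*

*Proof.* Part (i) is Proposition 1. Part (iii) follows by counting the steps of the two algorithms, since $\eta^{-1}\le\gamma^{-1}$.

For (ii), we show by induction that training gives $0\le Y_t-X_t<3$. This holds for $t=0$. Suppose that it holds up to $t-1$. Since $|X_t-X_{t-1}|\le\beta$, the first trial value satisfies $0\le Y_t-X_t<2\beta+3$.

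As long as $Y_t\ge X_t$, Lemma 3 shows that the rates are balanced, with $g(V)=X_t-Y_t$. By Proposition 1 and Lemma 4, a proposal is then accepted with a probability between $\tfrac12\eta e^{X_t-Y_t}$ and $\eta e^{X_t-Y_t}$. This is less than $0.05\,\eta$ if $Y_t-X_t\ge3$. It is more than $0.18\,\eta$ if $0\le Y_t-X_t<1$.

By the Chernoff bound, in either case the comparison with $\eta/8$ goes wrong with probability at most $\delta/[2M(\beta+2)]$. If no comparison goes wrong, the descent stops with $0\le Y_t-X_t<3$, after at most $2\beta+4$ trials. A union bound over all trials completes the induction, with total failure probability at most $\delta$.

The final rates are balanced and have $g(V)>-3$. Equation (6) and Lemma 4 give

$$
W(\sigma,\sigma')\ge\tfrac14\eta e^{-3}\mu(\sigma')\ge\gamma\,\mu(\sigma') \tag{14}
$$

for all $\sigma,\sigma'$. Thus $W=\gamma\Pi+(1-\gamma)W'$, where $\Pi$ draws an independent sample from $\mu$ and $W'$ is a stochastic matrix that preserves $\mu$. It follows that $W^\tau=[1-(1-\gamma)^\tau]\,\Pi+(1-\gamma)^\tau W'^\tau$, which proves Eq. (13). ∎

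### 6.1 Lattice spin glasses

At fixed temperature on a lattice, $b=O(\log N)$ and $n=O(N\log^2N)$. If the QA finds ground states, then $\gamma=2^{-11}$. The equilibration and correlation times are bounded independently of the size, the disorder and the temperature. A sample within distance $\epsilon$ of equilibrium takes $O(p^{-1}\log(1/\epsilon))$ runs. The temperature enters only through the size of the cells and the cost of training.

If the QA leaves a residual energy $\Delta$, the number of runs and the classical time are at most $p^{-1}N^{O(1+\Delta)}$, up to logarithms of $1/\epsilon$ and $1/\delta$. This is polynomial for bounded $\Delta$. It beats the transfer matrix whenever

$$
\Delta=o\big(L^{d-1}/\log L\big),
$$

provided that $1/p$ and the annealing time are $\exp[o(L^{d-1})]$.

The power of $\Delta$ in the exponent cannot be lowered without a purely classical advance. Cutting the chip into boxes of side $\ell$ and minimizing each box exactly gives $\Delta=O((Lb)^d/\ell)$, in time $N^{O(1)}2^{O(\ell^{d-1})}$. Suppose that a scheme on a chip of this size had cost $\exp[O(\Delta^{1-c}\log N)]$ for some $c>0$. Using this routine as its annealer, with $\ell=L^{1-\varepsilon}$ and $\varepsilon$ small, would sample every lattice model classically in time $\exp[O(L^{d-1-c'})]$ for some $c'>0$.

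### 6.2 Comparison with neural Monte Carlo

Consider a network that proposes configurations with probability $q$, as in Ref. [7]. For any set $S$ of configurations, its equilibrium acceptance rate is

$$
\sum_{\sigma,\sigma'}\min\{\mu(\sigma)q(\sigma'),\,\mu(\sigma')q(\sigma)\}\le\mu(S)+q(S^c).
$$

To see this, use the first entry of the minimum when $\sigma\in S$ and the second one otherwise. Moreover,

$$
\mu(S)\le|S|\,\big(1+e^{-2(z+1)\beta}\big)^{-N/(z+1)} .
$$

Indeed, there are at least $N/(z+1)$ mutually non-adjacent spins. They are independent given the others, and each feels a field of magnitude at most $z+1$.

Now take a perfect annealer, and continuous random couplings in zero field. Its training data consist of the two ground states. If the network reproduces these data faithfully, the neural acceptance rate at fixed $\beta$ is exponentially small in $N$. The hybrid algorithm then relies on single spin flips alone. With the same perfect annealer, P-MC has a gap of at least $2^{-11}$.

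The two approaches can also be combined. Interleaving P-MC with spin flips, neural proposals or any other moves that preserve $\mu$ leaves Eq. (14) valid. The combined chain is ergodic even if the QA is useless, provided that it includes spin flips.

### 6.3 Thermal annealers

Some assumption on the device is unavoidable, given the hardness of sampling [6]. Ours is met by any sufficiently cold thermal device, whose temperature need not be known.

**Proposition 2.** *A device that samples from $e^{-\beta_{\rm d}U}$ is $(1/2,0)$-accurate whenever*

$$
\beta_{\rm d}\ge\ln[63(n+1)]+(z+1)^2b\ln2 .
$$

*Proof.* Plant $x$. A state of the qubits is determined by its assignment and by the set of incorrect gates. If $U=i\ge1$, there are at most $(n+1)^i$ possible sets, and the assignment fails at most $(z+1)i$ tests. By Eqs. (7) and (8), the expected number of such assignments, including $x$, is at most $7\cdot2^{(z+1)^2bi}$.

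The expected total weight of the excited states is therefore at most $\sum_{i\ge1}9^{-i}=1/8$. With probability at least $7/8$, this weight is at most one. The planted ground state has weight one, so a run then returns $U=0$ with probability at least $1/2$. ∎

On a lattice with fixed $\beta$, the condition reads $\beta_{\rm d}\ge O(\log N)$. This gives a converse to the theorem. Any method that equilibrates all lattice models of $O(N\log^2N)$ spins at temperatures of order $1/\log N$ is itself an accurate annealer.

## 7 Conclusions

We have shown how to turn an imperfect optimizer into an unbiased equilibrium sampler while preserving the geometry of the problem. Like the hybrid algorithm of Ref. [7], the method is unbiased whatever the quality of the device. In addition, it bounds the correlation time of every observable, for every disorder realization and temperature. Compared with global hashing on a planar chip, it lowers the number of qubits from quadratic to near-linear, and errors of the optimizer affect only the running time.

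We have not proved that any physical annealer is accurate on the programmed instances, which may be harder to minimize than the original spin glass. The constants have not been optimized, and the cells are far too large for present hardware. No simulations or experiments were performed, and we claim no practical advantage at the sizes studied in Ref. [7]. It remains open whether a linear number of qubits suffices, and whether a nonzero residual energy can be tolerated on arbitrary graphs.

## A Quality of the hierarchies

We first record an isoperimetric bound. Let $S$ be a subset of a cube of side $\ell$. Join each site of $S$ to each site of its complement in the cube by correcting the coordinates in order. Every such path uses a boundary bond. A given bond fixes $d-1$ of the $2d$ coordinates of the endpoints, so it lies on at most $\ell^{d+1}$ paths. The number of boundary bonds inside the cube is therefore at least

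$$
|S|\,(\ell^d-|S|)/\ell^{d+1}. \tag{15}
$$

For a lattice, take the dyadic cubes as clusters. Color a cube black if more than half of its sites lie in $R$. Suppose that a cube of side $\ell$ has a child of the other color. Then both $R$ and its complement occupy at least $2^{-d-1}\ell^d$ sites of this cube. By Eq. (15), the cube contains at least $2^{-d-2}\ell^{d-1}$ bonds of $\partial R$. The boundaries of its children have total size $O(\ell^{d-1})$. Cubes of equal side are disjoint, so each of the $\log_2L$ levels costs $O(|\partial R|)$. Hence $\alpha=O(\log N)$.

For a general graph we use the theorem of Harrelson, Hildrum and Rao [26]. It constructs in polynomial time a tree of nested subsets, with root $V$ and single sites as leaves, in which the edge above $P$ has capacity $|\partial P|$. Every multicommodity flow that is feasible in the tree can be routed in $G$ with congestion $\alpha=O(\log^2N\log\log N)$.

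The least cost of a coloring for $R$ is the minimum cut in the tree between the leaves in $R$ and the other leaves. It equals the maximum flow between them in the tree. When routed in $G$, this flow must cross $\partial R$, so it is at most $\alpha|\partial R|$.

Finally, replace each cluster by its connected components, which inherit its color. This does not change the cost, since their boundaries partition that of the cluster. Merge repeated sets, keeping the color of the copy closest to the leaves. This cannot increase the cost, and it produces a hierarchy as defined in Section 4.1.

## B Cost of the repair

There are at most $2(M+1)^s=2^{O(bs)}$ regions with $|\partial R|\le s$. They can be listed by choosing their boundary bonds.

Let $R$ be such a region of a lattice, with $|R|\le N/2$. Equation (15) gives $|R|\le2L|\partial R|$. Among the lines parallel to the first axis, at most $|R|/L\le2s$ lie entirely in $R$. Every other line that meets $R$ contains a bond of $\partial R$. Thus $R$ meets at most $3s$ lines, and each slice perpendicular to that axis contains at most $3s$ of its sites.

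Hold fixed all the variables seen by a test outside $R$. At most $3s(1+zb)$ free bits remain in each slice, and each test involves at most three consecutive slices. A transfer matrix along the first axis finds values of these bits that pass all tests in $R$, whenever they exist, in time $N^{O(1)}2^{O(bs)}$. The completed assignment is then checked against all $N$ tests.
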